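\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\def\bC{\mathbf C}
\def\bg{\mathbf g}
\def\ba{\mathbf a}
\def\bgh{\hat{\mathbf g}}
\def\hV{\hat V}
\def\cU{{\mathcal U}}
\def\ox{\otimes}
\def\l{\lambda}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A Short Proof of Walton's Formula for Fusion Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula, conjectured by Walton \cite{Wal} and
proved by Feingold and Fredenhagen \cite{FF}, which expresses a fusion
coefficient of an affine Kac-Moody algebra as the dimension of a subspace of
one weight space. If the Frenkel-Zhu theorem \cite{FZ} is applied to the three
conjugate weights, then evaluation at two extreme weight vectors carries its
space of invariant forms directly onto Walton's space. The argument takes half
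a page, and it proves the tensor product formula of Parthasarathy, Ranga Rao and
Varadarajan \cite{PRV} on the way.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The fusion coefficients of an affine Kac-Moody algebra are truncations of the
tensor product multiplicities of a simple Lie algebra $\bg$. The PRV theorem
\cite{PRV}, which goes back in part to Kostant \cite{Ko}, computes such a
multiplicity inside a single weight space, by imposing one condition for each
simple root. Walton \cite{Wal} conjectured that one more condition, involving the
highest root $\theta$, gives the fusion coefficient. The conjecture grew out of
his work with Kirillov, Mathieu and S\'en\'echal \cite{KMSW} on the depth rule of
Gepner and Witten \cite{GW}, and it was found again by Feingold \cite{Fe}.
Feingold and Fredenhagen \cite{FF} proved it, starting from the description of
fusion coefficients given by Frenkel and Zhu \cite{FZ}. The later accounts known to
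us, such as \cite{BSVW,UW}, refer to \cite{FF} for the proof. For quantum affine
algebras, Date, Jimbo and Okado \cite{DJO} had classified vertex operators by
conditions of the same shape.

In \cite{FF} the Frenkel-Zhu space is treated as a space of maps \emph{out of} a
tensor product, while the PRV theorem describes vectors \emph{in} that tensor
product. The two are compared by means of contravariant Hermitian forms,
orthogonal projections, a decomposition under the $sl_2$ attached to $\theta$, a
lift of the longest Weyl group element, and adapted bases. Our observation is that
this comparison disappears if all three weights are conjugated at the start. The
Frenkel-Zhu forms are then themselves the highest weight vectors of the PRV
theorem, and the single identity (\ref{key}) below turns the Frenkel-Zhu condition
into Walton's condition. None of the tools just listed is needed.

The remaining ingredients are not new. Evaluation at an extreme weight vector is
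the classical proof of the PRV theorem. The fact that an extreme root vector is
central in its nilpotent subalgebra is also used in \cite[Section 8]{FF}. The
description of genus zero conformal blocks by highest weight vectors satisfying
a kernel condition is due to Feigin, Schechtman and Varchenko \cite{FSV}.

The paper is arranged as follows. In section two we fix notation and recall the
textbook presentation of an irreducible $\bg$-module. In section three we state
the Frenkel-Zhu theorem and Walton's formula. Section four contains the whole
proof of the formula. It rests on that presentation and on the Frenkel-Zhu theorem,
both of which are also quoted without proof in \cite{FF}. Section five is only for
the reader who prefers not to assume the Frenkel-Zhu theorem. There we follow
Beauville \cite{Be} in deriving it from the definition of fusion coefficients by
conformal blocks.

\section{Notation and Background}

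Let $\bg$ be a finite dimensional complex simple Lie algebra with simple roots
$\alpha_j$ and Chevalley generators $e_j,f_j,h_j$, $1\leq j\leq\ell$. Let $\bg^+$ be
the subalgebra generated by the $e_j$, and $\cU(\bg^+)$ its enveloping algebra.
Let $\theta$ be the highest root and $\{e_\theta,f_\theta,h_\theta\}$ a standard basis
of the corresponding $sl_2$. Since $\theta+\alpha_j$ is never a root,
$e_\theta$ is central in $\cU(\bg^+)$. We normalize the invariant form by
$(\theta,\theta)=2$ and write $\la\gamma,\alpha\ra=2(\gamma,\alpha)/(\alpha,\alpha)$.

For $\gamma$ in the set $P^+$ of dominant integral weights, $V^\gamma$ denotes the
irreducible module with highest weight $\gamma$ and highest weight vector
$v_\gamma$. Its weight spaces are $V^\gamma_\beta$ and its set of weights is
$\Pi^\gamma$. Put $\gamma^*=-w_0\gamma$, where $w_0$ is the longest element of the
Weyl group. This involution is an isometry which permutes the simple roots and
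fixes $\theta$. We identify $V^{\gamma^*}$ with the dual space of $V^\gamma$, on which
$\bg$ acts by $(xa)(v)=-a(xv)$.

The following standard presentation is usually stated for a highest weight vector
\cite[7.2.7]{Di}, \cite[21.4]{Hu}. Our version is the same statement for the
opposite choice of positive roots.

\begin{theorem}\label{pres}
Let $\mu\in P^+$ and let $u\in V^{\mu^*}$ be a lowest weight vector, so that $u$ has
weight $-\mu$. Then $y\mapsto yu$ maps $\cU(\bg^+)$ onto $V^{\mu^*}$, with kernel
$\sum_{j=1}^\ell \cU(\bg^+)\,e_j^{\la\mu,\alpha_j\ra+1}$.
\end{theorem}

Fix an integer level $k\geq1$ and let
$P_k^+=\{\gamma\in P^+\mid\la\gamma,\theta\ra\leq k\}$. For $\l,\mu,\nu\in P_k^+$ we
write $N^{(k)\,\nu}_{\l,\mu}=N^{(k)}_{\l,\mu,\nu^*}$ for the coefficient of $[\nu]$ in
the level $k$ fusion product $[\l]\cdot[\mu]$.

\section{The Frenkel-Zhu Theorem and Walton's Formula}

We take the Frenkel-Zhu theorem in the form which is the starting point of \cite{FF}.

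\begin{theorem}\label{fz} \cite{FZ}
If $\l,\mu,\nu\in P_k^+$, then $N^{(k)}_{\l,\mu,\nu}=\dim FZ_k(\l,\mu,\nu)$, where
$FZ_k(\l,\mu,\nu)$ is the space of $\bg$-invariant linear forms $F$ on
$V^\l\ox V^\mu\ox V^\nu$ such that
$$F(e_\theta^{k-\la\nu,\theta\ra+1}a\ox b\ox v_\nu)=0
\qquad\hbox{for all }a\in V^\l,\ b\in V^\mu.$$
\end{theorem}

Here is the result to be proved, which is Theorem 6.2 of \cite{FF}.

\begin{theorem}\label{main}
Let $\l,\mu\in P_k^+$ and $\beta\in\Pi^\l$, and suppose that $\beta+\mu\in P_k^+$. Then
$N^{(k)\,\beta+\mu}_{\l,\mu}=\dim W_k^+(\l,\beta,\mu)$, where $W_k^+(\l,\beta,\mu)$ is
the space of all $v\in V^\l_\beta$ such that
$$e_j^{\la\mu,\alpha_j\ra+1}v=0\quad(1\leq j\leq\ell)
\qquad\hbox{and}\qquad e_\theta^{k-\la\beta+\mu,\theta\ra+1}v=0.$$
\end{theorem}

Walton wrote the last condition as $f_\theta^{k-\la\mu,\theta\ra+1}v=0$. We will not
use that version, but it is quickly seen to be equivalent. With
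$n=\la\beta,\theta\ra$ and $p=k-\la\beta+\mu,\theta\ra+1$, the two conditions are
$e_\theta^pv=0$ and $f_\theta^{p+n}v=0$. They can be tested on each irreducible
$sl_2$-summand of $V^\l$. For a nonzero vector of weight $n$ in a summand of highest
weight $m$, both say that $n+2p>m$.

\section{Proof of Walton's Formula}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\nu=\beta+\mu$ and $p=k-\la\nu,\theta\ra+1$.

The diagram automorphism of $\bg$ given by $\alpha_j\mapsto\alpha_j^*$ preserves the
line $\bC e_\theta$. Twisting by it turns each $V^\gamma$ into $V^{\gamma^*}$, and changes
neither highest weight vectors nor invariant forms. Since
$\la\nu^*,\theta\ra=\la\nu,\theta\ra$, it identifies $FZ_k(\l,\mu,\nu^*)$ with
$FZ_k(\l^*,\mu^*,\nu)$. So Theorem \ref{fz} gives
\begin{equation}\label{conj}
N^{(k)\,\nu}_{\l,\mu}=\dim FZ_k(\l^*,\mu^*,\nu).
\end{equation}

An invariant form $F$ on $V^{\l^*}\ox V^{\mu^*}\ox V^\nu$ is the same thing as a
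$\bg$-module map from $V^\nu$ to $\Hom(V^{\mu^*},V^\l)$, where $\bg$ acts on the latter
by $x\cdot L=xL-Lx$. Such a map is determined by the image $L$ of $v_\nu$, which is
related to $F$ by
$$F(a\ox b\ox v_\nu)=a(Lb),\qquad a\in V^{\l^*},\ b\in V^{\mu^*}.$$
By complete reducibility, $L$ can be any vector of weight $\nu$ killed by $\bg^+$. In
other words, $L$ can be any $\bg^+$-module map $V^{\mu^*}\to V^\l$ which raises weights
by $\nu$.

Let $u\in V^{\mu^*}$ be a lowest weight vector. By Theorem \ref{pres}, the
$\bg^+$-module maps $V^{\mu^*}\to V^\l$ are exactly the maps $L(yu)=yv$,
$y\in\cU(\bg^+)$, where $v\in V^\l$ is killed by every $e_j^{\la\mu,\alpha_j\ra+1}$. Such a
map raises weights by $\nu$ if and only if $v$ has weight $\nu-\mu=\beta$. Hence
$F\mapsto v=Lu$ is an isomorphism from the space of all invariant forms onto
$$\{v\in V^\l_\beta\mid e_j^{\la\mu,\alpha_j\ra+1}v=0,\ 1\leq j\leq\ell\}.$$
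(This is the PRV theorem.)

Finally, $e_\theta$ is central in $\cU(\bg^+)$, so for $a\in V^{\l^*}$ and
$y\in\cU(\bg^+)$ we have
\begin{equation}\label{key}
F(e_\theta^p\,a\ox yu\ox v_\nu)=(-1)^p\,a(e_\theta^p\,y\,v)=(-1)^p\,a(y\,e_\theta^p\,v).
\end{equation}
The vectors $yu$ exhaust $V^{\mu^*}$, so the left side vanishes for all $a$ and $y$ if
and only if $F\in FZ_k(\l^*,\mu^*,\nu)$. The right side vanishes for all $a$ and $y$ if
and only if $e_\theta^pv=0$, because $y=1$ is allowed. Thus $F\mapsto v$ restricts to an
isomorphism from $FZ_k(\l^*,\mu^*,\nu)$ onto $W_k^+(\l,\beta,\mu)$, and the theorem
follows from (\ref{conj}).
\end{proof}

\section{Review of the Proof of the Frenkel-Zhu Theorem}

Frenkel and Zhu proved Theorem \ref{fz} for fusion coefficients defined by
intertwining operators. Here we check it for the other usual definition, by
conformal blocks \cite{TUY}. Nothing in this section is new. In particular, the
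first two steps below are the argument of \cite[Section 3]{Be}, specialized to the
projective line.

The affine algebra $\bgh$ is spanned by a central element $c$ and the elements
$x(n)=x\ox s^n$, with $[x(m),y(n)]=[x,y](m+n)+m\delta_{m,-n}(x,y)c$. For
$\gamma\in P_k^+$, let $c$ act on $V^\gamma$ as $k$, let $x(n)$ act as zero for $n>0$, and
let $M^\gamma$ be the induced $\bgh$-module. Its irreducible quotient
$\hV^\gamma=M^\gamma/Z^\gamma$ is integrable, so real root vectors act locally
nilpotently on it, and
\begin{equation}\label{null}
Z^\gamma=\cU(\bg[s^{-1}])\,w_\gamma,\qquad
w_\gamma=e_\theta(-1)^{p_\gamma}v_\gamma,\qquad p_\gamma=k-\la\gamma,\theta\ra+1.
\end{equation}
For these facts see \cite{Kac} and \cite[(1.6)]{Be}.

Attach $\l,\mu,\nu$ to the points $t=1,0,\infty$, with local coordinates
$s=t-1,\ t,\ t^{-1}$, and put $R=\bC[t,t^{-1},(t-1)^{-1}]$. Through Laurent expansion
at the three points, $\bg\ox R$ acts on $\hV^\l\ox\hV^\mu\ox\hV^\nu$. The central terms
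cancel by the residue theorem. By definition, $N^{(k)}_{\l,\mu,\nu}$ is the dimension
of the space of invariant linear forms on this module.

\begin{proof}[Proof of Theorem \ref{fz}]
First we show that $\hV^\l$ and $\hV^\mu$ may be replaced by $M^\l$ and $M^\mu$. Let
$\Phi$ be an invariant form on $M^\l\ox M^\mu\ox\hV^\nu$. Let $(\gamma,z)$ be $(\l,1)$ or
$(\mu,0)$, and let $X$ be the tensor product of the two factors at the points other
than $z$. We must show that $\Phi(Z^\gamma\ox X)=0$. By (\ref{null}) and invariance it is
enough to show that $\Phi(w_\gamma\ox X)=0$. The element $Y=f_\theta\ox(t-z)$ acts on
$M^\gamma$ as $f_\theta(1)$, and $[f_\theta(1),e_\theta(-1)]=c-h_\theta$ gives
$$f_\theta(1)\,e_\theta(-1)^nv_\gamma=n(p_\gamma-n)\,e_\theta(-1)^{n-1}v_\gamma.$$
The coefficient is nonzero for $n>p_\gamma$, so for every $r\geq0$ we can write
$w_\gamma=Y^rm_r$ with $m_r\in M^\gamma$. On the two factors of $X$, the element $Y$ acts
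as $f_\theta(1)\pm f_\theta(0)$ and $f_\theta(-1)-zf_\theta(0)$. These are sums of commuting
locally nilpotent operators, so $Y$ is locally nilpotent on $X$. For $\xi\in X$ and
large $r$ we obtain $\Phi(w_\gamma\ox\xi)=(-1)^r\Phi(m_r\ox Y^r\xi)=0$.

Next we pass from $M^\l\ox M^\mu$ to $V^\l\ox V^\mu$, on which $\bg[t]$ acts by evaluation
at $1$ and $0$. Let $\ba=(\bg\ox R)\oplus\bC c$ be the central extension given by the
sum of the cocycles at $1$ and $0$. It acts with $c=k$ on $M^\l\ox M^\mu$ and, by the
residue theorem, on the full dual of $\hV^\nu$. The invariant forms $\Phi$ are the
$\ba$-module maps from the first of these modules to the second. The natural map
$$\cU(\ba)\ox_{\cU(\bg[t]\oplus\bC c)}(V^\l\ox V^\mu)\longrightarrow M^\l\ox M^\mu$$
is an isomorphism. Indeed, by partial fractions, the elements $x\ox(t-1)^{-n}$ and
$x\ox t^{-n}$ with $n\geq1$ span a complement of $\bg[t]$ in $\bg\ox R$. They act as
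$x(-n)\ox1$ and $1\ox x(-n)$, up to operators which do not raise the total degree in
$s^{-1}$. So a Poincar\'e-Birkhoff-Witt basis of the left side is sent to the product of
such bases of $M^\l$ and $M^\mu$, up to terms of lower degree. By Frobenius
reciprocity, $N^{(k)}_{\l,\mu,\nu}$ is therefore the dimension of the space of
$\bg[t]$-invariant forms on $V^\l\ox V^\mu\ox\hV^\nu$.

At $\infty$ we have $t=s^{-1}$, so $M^\nu=\cU(\bg[t])\ox_{\cU(\bg)}V^\nu$ as a
$\bg[t]$-module. Hence restriction identifies the $\bg[t]$-invariant forms $\Psi$ on
$V^\l\ox V^\mu\ox M^\nu$ with the $\bg$-invariant forms $F$ on $V^\l\ox V^\mu\ox V^\nu$. By
(\ref{null}) and invariance, $\Psi$ factors through $V^\l\ox V^\mu\ox\hV^\nu$ if and only
if it vanishes on $V^\l\ox V^\mu\ox w_\nu$. Since $e_\theta\ox t$ acts as $e_\theta$ on $V^\l$
and as zero on $V^\mu$, we have
$$\Psi(a\ox b\ox w_\nu)=(-1)^{p_\nu}F(e_\theta^{p_\nu}a\ox b\ox v_\nu).$$
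So $\Psi$ factors in this way exactly when $F\in FZ_k(\l,\mu,\nu)$.
\end{proof}

\end{document}
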